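\documentclass[aps]{revtex4}

\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\g}{\mathfrak g}
\newcommand{\Ker}{\operatorname{Ker}}

\begin{document}

\title{Existence and rigidity of Hamiltonian closures for the phase-space moments of the Vlasov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Hamiltonian closures of the one-dimensional Vlasov equation for an arbitrary staircase of phase-space moments containing the moments up to order four. A Hamiltonian closure exists if and only if neither the pure position moments nor the pure velocity moments make up more than two thirds of the variables. When it exists, we determine the largest possible number of degrees of freedom and reach it with positively weighted particles. The Jacobi identity forces every such closure to be an exact reduction supported on finitely many points, and none of them reproduces a Maxwellian. These last two properties hold in any dimension for the complete sets of moments of order $N\geq 4$. An explicit polynomial closure shows that the one-dimensional rigidity fails at order three.
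\end{abstract}

\maketitle

\section{Introduction}

A collisionless beam of charged particles is described by a distribution $f(x,v;t)$ which obeys the Vlasov equation
$$
\frac{\partial f}{\partial t}+v\frac{\partial f}{\partial x}+{\rm F}\frac{\partial f}{\partial v}=0,
$$
where ${\rm F}$ is the force acting on the particles. The position, the size and the shape of the beam are measured by the phase-space moments
$$
P_{i,j}=\iint {\rm d}x{\rm d}v~x^iv^jf(x,v;t).
$$
Keeping finitely many of them, with indices in a set ${\cal V}\subset{\mathbb N}^2$, replaces the kinetic equation by ordinary differential equations~\cite{chan83,holm90,shad99}. The Poisson brackets of the retained moments involve further moments, with indices in a set ${\cal C}$, and a closure prescribes these as functions of the retained ones. The reduced model inherits the Hamiltonian structure of the Vlasov equation~\cite{morr80} when the closed bracket satisfies the Jacobi identity. This requirement is a system of nonlinear partial differential equations for the closure.

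Two approaches have been followed. The first one starts from singular solutions of the Vlasov equation, namely weighted particles~\cite{gibb08} or the particles carrying derivatives of Dirac distributions introduced by Scovel and Weinstein~\cite{scov94} and recently implemented in Ref.~\cite{quas26}. These reductions are exact, but their variables are attached to the particles and are not a prescribed set of moments of the beam. The second approach prescribes ${\cal V}$ and solves the Jacobi identity. Chandre and Perin~\cite{chan16} carried it out for several families made of position moments and of some of the moments $P_{0,1}$, $P_{1,1}$, $P_{0,2}$, $P_{2,1}$. Their closures contain arbitrary functions, and the models they exhibit have at most two microscopic degrees of freedom besides the centroid, however many position moments are kept. They left open the case of a general set ${\cal V}$, and in particular the sets with higher moments in both position and velocity. The same two approaches exist for fluid moments, which are fields~\cite{chan22,burb23,oufa26}; Burby~\cite{burb23} calls them exact reductions and Jacobi closures.

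Here we treat all the staircases ${\cal V}$ which contain the moments up to order four. We show that the two approaches then give the same closures. From this we derive a necessary and sufficient condition for a Hamiltonian closure to exist, and the largest number of degrees of freedom it can have. For instance, the moments up to order $N\geq 4$ admit closures with $\lfloor N(N+3)/4\rfloor$ degrees of freedom. On the other hand, the moments up to order four together with $P_{5,0},\ldots,P_{20,0}$ admit no Hamiltonian closure at all.

Some of the tools have precedents. It is known that the Lie algebra of polynomial Hamiltonians is defined by relations of low degree~\cite{hijl95,leit05,etin20,hara20}. We need the relations to be visible among the brackets of polynomials of degree at most four, and we give a direct proof of this form of the statement. The link between finite-dimensional coadjoint orbits and functionals with finite support was established for the Witt and Virasoro algebras in Ref.~\cite{petu21}. Recovering weighted particles from moments is the idea behind the quadrature method of moments~\cite{mcgr97}, and the interpolation problem it raises is related to those of Refs.~\cite{alex95,bram11}.

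In Sec.~\ref{sec:def}, we define Hamiltonian closures and exact closures. In Sec.~\ref{sec:close}, we state and prove the general result, apply it to specific sets of variables, and extend part of it to higher dimensions.

\section{Definitions and model}
\label{sec:def}

\subsection{Poisson bracket and closures}

Let $\g={\mathbb R}[x,v]$ be equipped with the single-particle bracket $[a,b]=\partial_xa\,\partial_vb-\partial_va\,\partial_xb$, so that
$$
[x^iv^j,x^kv^l]=(il-jk)\,x^{i+k-1}v^{j+l-1}.
$$
We denote by $S_p$ the homogeneous polynomials of degree $p$, and by $\g_N$ the polynomials of degree at most $N$. The space $S_2\simeq\mathfrak{sl}_2$ acts irreducibly on each $S_p$. Hence $[S_3,S_p]=S_{p+1}$ for $p\geq 1$, the left-hand side being a non-zero submodule. With the notation $P_a=\iint {\rm d}x{\rm d}v~af$, the Poisson bracket of the Vlasov equation reads $\{P_a,P_b\}=P_{[a,b]}$.

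A finite set ${\cal V}\subset{\mathbb N}^2$ is a {\em staircase} if, together with $(i,j)$, it contains all the pairs $(k,l)$ with $k\leq i$ and $l\leq j$. Equivalently, the span $V$ of the corresponding monomials is invariant under translations, so that the retained moments can be exchanged for the centroid and the central moments with the same indices. All the sets for which closures are computed in Ref.~\cite{chan16} are staircases. We write
$$
n=\dim V,\qquad c_x=\dim (V\cap{\mathbb R}[x]),\qquad c_v=\dim (V\cap{\mathbb R}[v]),\qquad c=\max(c_x,c_v).
$$
The mass $P_{0,0}$ is counted in each of these numbers. The space $\widehat V=V+[V,V]$ is spanned by the monomials with indices in ${\cal V}\cup{\cal C}$. It is stable under $\partial_x$ and $\partial_v$, hence also invariant under translations.

A {\em closure} on a non-empty open set $U\subset V^*$ is a family of smooth functions $P_a$ on $U$, linear in $a\in\widehat V$, which are the coordinate functions $P_a(\mu)=\mu(a)$ for $a\in V$. It defines a bracket on $U$ by the Leibniz rule and
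\begin{equation}
\label{eq:PB}
\{P_a,P_b\}=P_{[a,b]},\qquad a,b\in V.
\end{equation}
The closure is {\em Hamiltonian} if this bracket satisfies the Jacobi identity. We denote by $2r$ the rank of the bracket at a state $\mu\in U$, so that $r$ is the effective number of degrees of freedom, centroid included.

The normalization $P_{0,0}=1$ of Ref.~\cite{chan16} leads to the same problem. The mass is a Casimir invariant, so a Hamiltonian closure restricts to each level of the mass, which can be rescaled to one. Conversely, a Hamiltonian closure at unit mass extends to a Hamiltonian closure by $P_a(t\mu)=tP_a(\mu)$, $t>0$.

\subsection{Exact closures}
\label{sec:exact}

We call a closure {\em exact} if $a\mapsto P_a$ extends to a linear map $a\mapsto\Phi_a$ from $\g$ to $C^\infty(U)$ such that
\begin{equation}
\label{eq:hom}
\{\Phi_a,\Phi_b\}=\Phi_{[a,b]}
\end{equation}
for all $a,b\in\g$, the bracket on the left being the reduced bracket~(\ref{eq:PB}). An exact closure is Hamiltonian, since Eq.~(\ref{eq:hom}) gives the Jacobi identity on the coordinates. Moreover, let ${\cal H}$ be a function of finitely many moments $P_b$, and evaluate it on the functions $\Phi_b$. The reduced dynamics then gives $\dot\Phi_a=\sum_b(\partial{\cal H}/\partial P_b)\Phi_{[a,b]}$ for all $a$, which is the untruncated hierarchy.

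For a state $\mu$, we define the functional $\varphi(a)=\Phi_a(\mu)$ and the antisymmetric form $\omega(a,b)=\varphi([a,b])$ on $\g$. For each $a\in\g$, there is a unique $a'\in V$ such that ${\rm d}\Phi_a={\rm d}P_{a'}$ at $\mu$. Equation~(\ref{eq:hom}) gives $\omega(a,b)=\omega(a',b)$ for all $b$, i.e.,
\begin{equation}
\label{eq:ker}
a-a'\in\Ker\omega .
\end{equation}
In particular, the rank of $\omega$ on $\g$ is equal to its rank on $V$, which is $2r$.

Exact closures can be recognized without solving any differential equation. Consider a smooth $n$-parameter family of functionals $\varphi$ on $\g$, on which the retained moments are coordinates. We call it {\em invariant} if, for all $b\in\g$, the functional $a\mapsto\varphi([a,b])$ is tangent to the family at $\varphi$. An exact closure is an invariant family, the tangent vector being the Hamiltonian vector field of $\Phi_b$. Conversely, for an invariant family, let $u_b$ be this tangent vector. Then
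$$
\omega(a,b)={\rm d}\Phi_a(u_b)={\rm d}P_{a'}(u_b)=\omega(a',b).
$$
By antisymmetry, $\omega(a,b)=\omega(a',b')=\{\Phi_a,\Phi_b\}$, so the family is an exact closure.

\section{Hamiltonian closures}
\label{sec:close}

We call {\em matched beam} a non-negative measure with finite moments which is invariant under the flow of a positive definite quadratic form $h$ in $(x-x_0,v-v_0)$, and which has some mass outside $z_0=(x_0,v_0)$. Non-degenerate Gaussians and elliptical waterbags are examples. A closure {\em reproduces} a distribution $f$ if there is a state $\mu\in U$ with $P_a(\mu)=\iint {\rm d}x{\rm d}v~af$ for all $a\in\widehat V$.

\begin{theorem}
\label{th:main}
Let ${\cal V}$ be a staircase containing all the pairs $(i,j)$ with $i+j\leq 4$.
\begin{itemize}
\item[(i)] A closure is Hamiltonian if and only if it is exact. At every state of such a closure,
\begin{equation}
\label{eq:support}
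\varphi(a)=\sum_{\alpha}({\cal D}_\alpha a)(z_\alpha),\qquad \sum_\alpha (k_\alpha+1)\leq r,
\end{equation}
where the $z_\alpha$ are distinct points of ${\mathbb C}^2$ and ${\cal D}_\alpha$ is a non-zero differential operator with constant coefficients, of order $k_\alpha$.
\item[(ii)] A Hamiltonian closure exists on some open set if and only if $3c\leq 2n$.
\item[(iii)] Every Hamiltonian closure satisfies $r\geq c/2$ on a dense open subset of $U$, and everywhere
$$
r\leq r_{\max}=\min\left(\left\lfloor\frac{n-1}{2}\right\rfloor,\,n-c\right).
$$
If $3c\leq 2n$, the value $r_{\max}$ is attained by a closure made of $r_{\max}$ real point particles with positive weights.
\item[(iv)] No Hamiltonian closure reproduces a matched beam.
\end{itemize}
\end{theorem}

The proof occupies Secs.~\ref{sec:jacobi}--\ref{sec:matched}.

\subsection{Jacobi identity}
\label{sec:jacobi}

We first show that a Hamiltonian closure is exact. We construct $\Phi$ degree by degree, starting from $\Phi_a=P_a$ on $\g_4$. The induction hypothesis is the following one:

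\medskip
\noindent $({\rm H}_m)$\quad $\Phi$ is defined on $\g_m$, and Eq.~(\ref{eq:hom}) holds for $a\in S_p$ and $b\in S_q$ whenever $p$, $q$ and $p+q-2$ are at most $m$.
\medskip

Hypothesis $({\rm H}_4)$ follows from Eq.~(\ref{eq:PB}). We assume $({\rm H}_m)$ for some $m\geq 4$, and prove $({\rm H}_{m+1})$ in three steps.

{\em Step 1: definition of $\Phi$ on $S_{m+1}$.} Let $R$ be the kernel of the linear map
$$
B:S_3\otimes S_m\to C^\infty(U),\qquad B(a\otimes b)=\{\Phi_a,\Phi_b\}.
$$
We claim that $R$ contains the kernel of $a\otimes b\mapsto[a,b]$. Since this last map is onto $S_{m+1}$, the claim allows us to define $\Phi$ on $S_{m+1}$ by $\Phi_{[a,b]}=B(a\otimes b)$.

For $m=4$, the claim follows from Eq.~(\ref{eq:PB}), so we take $m\geq 5$. For $h\in S_2$, the Jacobi identity and $({\rm H}_m)$ give
$$
\{\Phi_h,B(a\otimes b)\}=B([h,a]\otimes b+a\otimes[h,b]).
$$
Thus $R$ is an $\mathfrak{sl}_2$-submodule. The Clebsch--Gordan decomposition
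$$
S_3\otimes S_m\simeq S_{m+3}\oplus S_{m+1}\oplus S_{m-1}\oplus S_{m-3}
$$
is given by the transvectants~\cite{olve99}
$$
T_q(a\otimes b)=\sum_{s=0}^q(-1)^s\binom{q}{s}\,(\partial_x^{q-s}\partial_v^sa)\,(\partial_x^s\partial_v^{q-s}b),\qquad q=0,1,2,3,
$$
and $T_1$ is the bracket. The four summands are irreducible and pairwise inequivalent, so $R$ is the sum of some of them. It is therefore enough to show that none of $T_0$, $T_2$, $T_3$ vanishes on $R$.

Equation~(\ref{eq:PB}) gives $\{P_{x^3},\{P_{x^3},P_{x^2v}\}\}=3\{P_{x^3},P_{x^4}\}=0$. By the Jacobi identity, the operators ${\cal X}=\{P_{x^3},\cdot\}$ and ${\cal Y}=\{P_{x^2v},\cdot\}$ then satisfy
$$
{\cal X}^2{\cal Y}-2{\cal X}{\cal Y}{\cal X}+{\cal Y}{\cal X}^2=0.
$$
We apply this relation to $\Phi_u$ with $u\in S_{m-2}$, and evaluate the two inner brackets using $({\rm H}_m)$. We obtain
$$
x^3\otimes(XY-2YX)u+x^2v\otimes X^2u\in R,
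$$
where $X=3x^2\partial_v$ and $Y=2xv\partial_v-x^2\partial_x$. For $u=x^{m-3-k}v^{k+1}$ with $0\leq k\leq m-3$, this element is $3(k+1)\tau_k$, where
$$
\tau_k=(m+3-3k)\,x^3\otimes x^{m-k}v^k+3k\,x^2v\otimes x^{m-k+1}v^{k-1}.
$$
Its transvectants are
\begin{eqnarray*}
T_0\tau_0&=&(m+3)\,x^{m+3},\\
T_2\tau_2&=&\big(12(m-3)-24(m-1)\big)\,x^{m-1}=-12(m+1)\,x^{m-1},\\
T_3\tau_3&=&\big(36(m-6)-108(m-2)\big)\,x^{m-3}=-72m\,x^{m-3}.
\end{eqnarray*}
This proves the claim for $m\geq 6$.

For $m=5$, the element $\tau_3$ is not available. We use instead $[x^4,xv^3]=3[x^3v,x^2v^2]$, which by Eq.~(\ref{eq:PB}) implies
$$
\{P_{x^4},P_{xv^3}\}=3\{P_{x^3v},P_{x^2v^2}\}.
$$
We substitute $x^4=[x^3,x^2v]/3$ and $x^3v=[x^3,xv^2]/6$. For $a,b\in S_3$ and $u\in S_4$, the Jacobi identity gives $\{P_{[a,b]},P_u\}=B(a\otimes[b,u]-b\otimes[a,u])$. Hence $R$ contains
$$
\tau=8\,x^3\otimes x^2v^3-9\,x^2v\otimes x^3v^2+9\,xv^2\otimes x^4v .
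$$
Since $T_3\tau=(288+324+648)\,x^2\neq 0$, the claim also holds for $m=5$.

{\em Step 2: the pairs with $p,q\geq 3$ and $p+q=m+3$.} We set $E(a,b)=\{\Phi_a,\Phi_b\}-\Phi_{[a,b]}$, which vanishes for $p=3$ by Step 1. For $p\geq 4$, it is enough to consider $a=[a_1,a_2]$ with $a_1\in S_3$ and $a_2\in S_{p-1}$. The Jacobi identities of the two brackets and $({\rm H}_m)$ give
$$
E([a_1,a_2],b)=E(a_1,[a_2,b])-E(a_2,[a_1,b]).
$$
The right-hand side vanishes by induction on $p$.

{\em Step 3: the pairs with $p\leq 2$ and $q=m+1$.} It is enough to consider $b=[b_1,b_2]$ with $b_1\in S_3$ and $b_2\in S_m$. Using $({\rm H}_m)$ and Step 1, we have
$$
\{\Phi_a,\Phi_b\}=\{\Phi_{[a,b_1]},\Phi_{b_2}\}+\{\Phi_{b_1},\Phi_{[a,b_2]}\}=\Phi_{[a,b]}.
$$
This completes the induction.

It remains to check that $\Phi_a=P_a$ on $\widehat V$. Let $x^iv^j\in V$ with $i+j\geq 5$. For $i\geq 1$ and $j\geq 1$ respectively,
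$$
[x^{i-1}v^j,x^2v]=(i-1-2j)\,x^iv^j,\qquad [x^iv^{j-1},xv^2]=(2i-j+1)\,x^iv^j .
$$
At least one of these formulas applies with a non-zero coefficient, and both arguments of that bracket belong to $V$ because ${\cal V}$ is a staircase. By induction on the degree, Eqs.~(\ref{eq:PB}) and (\ref{eq:hom}) give $\Phi_a=P_a$ on $V$. The same two equations then give $\Phi_a=P_a$ on $[V,V]$. In summary, every Hamiltonian closure is exact.

\subsection{Support of the distribution}
\label{sec:support}

We fix a state of an exact closure, and extend $\varphi$ and $\omega$ to complex polynomials. Let $\xi$ be a non-constant complex affine function of $(x,v)$. We claim that there is a non-zero polynomial $\chi$ such that
\begin{equation}
\label{eq:chi}
\deg\chi\leq r,\qquad \varphi(\chi(\xi)\,b)=0\quad\mbox{for all } b.
\end{equation}
Indeed, the polynomials in $\xi$ commute with each other. Their image in the quotient by $\Ker\omega$, which is a symplectic space of dimension $2r$, is isotropic and has dimension at most $r$. Some non-trivial combination $p(\xi)$ of $\xi,\ldots,\xi^{r+1}$ therefore belongs to $\Ker\omega$, i.e., $\varphi(p'(\xi)[\xi,b])=0$ for all $b$. The operator $[\xi,\cdot]$ is a directional derivative, so it is onto. Equation~(\ref{eq:chi}) follows with $\chi=p'$.

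Taking $\xi=x$ and $\xi=v$, we see that $\varphi$ factors through a finite-dimensional algebra ${\mathbb C}[x,v]/(\chi_1(x),\chi_2(v))$. By the Chinese remainder theorem, $\varphi$ is a finite sum of the form given in Eq.~(\ref{eq:support}).

In order to bound the orders, we choose $\xi$ such that the values $\xi_\alpha=\xi(z_\alpha)$ are distinct and ${\cal D}_\alpha(\xi-\xi_\alpha)^{k_\alpha}\neq 0$ at $z_\alpha$ for all $\alpha$. A generic $\xi$ has both properties. Suppose that $\chi$ vanishes at $\xi_\alpha$ to an order at most $k_\alpha$. Then there is a polynomial $b$ such that $\chi(\xi)b$ agrees with $(\xi-\xi_\alpha)^{k_\alpha}$ to high order at $z_\alpha$, and vanishes to high order at the other points. This contradicts Eq.~(\ref{eq:chi}). Hence $\sum_\alpha(k_\alpha+1)\leq\deg\chi\leq r$, which completes the proof of (i).

Together with Sec.~\ref{sec:exact}, this identifies the solutions of the Jacobi identity: they are precisely the invariant families of functionals of the form~(\ref{eq:support}) on which the retained moments are coordinates.

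\subsection{Number of degrees of freedom}
\label{sec:dof}

We assume that $c=c_x$, the other case being symmetric. The mass is a Casimir invariant, so $2r\leq n-1$. The space $V\cap{\mathbb R}[x]$ is isotropic for $\omega$ and has codimension $n-c$ in $V$, so $r\leq n-c$. This gives $r\leq r_{\max}$.

For the lower bound, we set $q=\lfloor(c-1)/2\rfloor$ and consider the Hankel matrix $(P_{i+j,0})_{0\leq i,j\leq q}$. Its entries are retained moments. Its determinant is a non-zero polynomial in the coordinates, so it is non-zero on a dense open subset of $U$. At such a state, Eq.~(\ref{eq:chi}) with $\xi=x$ cannot hold with $\deg\chi\leq q$. Hence $r\geq q+1\geq c/2$.

The two bounds give $c/2\leq n-c$. Consequently, there is no Hamiltonian closure when $3c>2n$.

\subsection{Closures by weighted particles}
\label{sec:particles}

We now assume that $3c\leq 2n$, and look for a closure of the form
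\begin{equation}
\label{eq:particles}
\varphi(a)=\sum_{\alpha=1}^Kw_\alpha\,a(z_\alpha),\qquad w_\alpha>0,\quad z_\alpha\in{\mathbb R}^2 .
\end{equation}
Suppose that the configuration $z=(z_1,\ldots,z_K)$ has the following two properties:
\begin{itemize}
\item[(a)] the $2K$ functionals $a\mapsto\partial_xa(z_\alpha)$ and $a\mapsto\partial_va(z_\alpha)$ are independent on $V$;
\item[(b)] the only $a\in V$ with $a(z_\alpha)=0$ and $\nabla a(z_\alpha)=0$ for all $\alpha$ is $a=0$.
\end{itemize}
Then $n-2K$ of the functionals $a\mapsto a(z_\alpha)$ complete those in (a) to a basis of $V^*$. We let all the positions and the corresponding $n-2K$ weights vary, and we fix the other weights at arbitrary positive values. By the inverse function theorem, the retained moments are local coordinates on this family. The family is invariant, because $a\mapsto\varphi([a,b])$ is the tangent vector given by $\dot z_\alpha=(\partial_vb,-\partial_xb)(z_\alpha)$ and $\dot w_\alpha=0$. By Sec.~\ref{sec:exact}, it is a Hamiltonian closure. The free weights are Casimir invariants, and (a) shows that $r=K$.

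It remains to find a configuration with $K=r_{\max}$ satisfying (a) and (b). Each property defines a Zariski-open set, so we can check them separately.

Let $K$ be the largest integer for which (a) holds for some configuration, and let $\Omega$ be the set of these configurations. Two distinct points impose six independent conditions on the values and gradients of cubic polynomials, so $K\geq 2$. We have $2K\leq n-1$ since gradients vanish on constants. We also have $K\leq n-c$, since the functionals $\partial_va(z_\alpha)$ vanish on ${\mathbb R}[x]$ and the functionals $\partial_xa(z_\alpha)$ vanish on ${\mathbb R}[v]$. For $z\in\Omega$, the space
$$
Z(z)=\{a\in V:\ \nabla a(z_\alpha)=0\mbox{ for all }\alpha\}
$$
has dimension $n-2K$. We distinguish two cases.

{\em First case: $n-2K\leq 2$.} Then $K=\lfloor(n-1)/2\rfloor=r_{\max}$. If two polynomials $a$ and $b$ are linearly independent, $a\nabla b-b\nabla a$ is not identically zero. Therefore, requiring the value and the gradient to vanish at a generic point either reduces a space of polynomials to zero or lowers its dimension by at least two. The first two points lower the dimension of $V$ by six. After $K$ generic points, the dimension is at most $\max(0,n-2K-2)=0$, which is (b).

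{\em Second case: $n-2K\geq 3$.} Since $K$ is maximal, the gradients of the elements of $Z(z)$ span at most a line at every point. Thus $Z(z)$ is commutative for $[\cdot,\cdot]$. All the polynomials commuting with a given non-constant polynomial have parallel gradients, so they commute with each other. It follows that $Z(z)$ is contained in a unique maximal commutative subspace $Q(z)$ of $V$.

We show that $Q(z)$ does not change when one point, say $z_K$, is moved within $\Omega$. Let $\Lambda(y)\subset V^*$ be spanned by the two gradient functionals at $y$. We consider its image in the quotient of $V^*$ by $\Lambda(z_1)+\cdots+\Lambda(z_{K-1})$, for the dense set of points $y$ such that $(z_1,\ldots,z_{K-1},y)\in\Omega$. These images are planes. Any two of them intersect non-trivially because $K$ is maximal, and together they span a space of dimension $n-1-2(K-1)\geq 4$.

Such a family of planes has a common line. To see this, take two distinct planes of the family, which meet along a line $\ell$ and span a three-dimensional space $L$. A plane not contained in $L$ meets $L$ along a line lying in both planes, i.e., along $\ell$. There is at least one such plane, and a plane contained in $L$ can only meet it along $\ell$.

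Now consider the subspace of $V$ annihilated by $\Lambda(z_1),\ldots,\Lambda(z_{K-1})$ and $\ell$. It contains all the spaces $Z(z_1,\ldots,z_{K-1},y)$. Its gradients span at most a line at each of the points $y$, so it is commutative. Hence $Q(z)$ does not depend on $z_K$. By symmetry, $Q(z)$ is a fixed space $Q$ on a product of open discs contained in $\Omega$.

Let $d=\dim Q$. We choose $z_1,\ldots,z_K$ successively in these discs, with distinct $x$-coordinates and distinct $v$-coordinates, so that each condition $\nabla a(z_\alpha)=0$ lowers the dimension of the remaining subspace of $Q$. This is possible because that subspace contains some $Z(z)$, hence a non-constant polynomial. We obtain $n-2K\leq d-K$, i.e.,
$$
d\geq n-K\geq\frac{n+3}{2}.
$$

Next we identify $Q$. For any monomial order, two commuting polynomials have proportional leading exponents, since otherwise the bracket of the leading monomials would be a non-zero leading term. The $d$ distinct leading exponents of the elements of $Q$ thus lie on one ray from the origin. If $Q\not\subset{\mathbb R}[x]$, the lexicographic order with $v>x$ gives a ray which is not the $x$-axis. These exponents then have $d$ distinct degrees in $v$, and $c_v\geq d$ because ${\cal V}$ is a staircase. Similarly, $Q\not\subset{\mathbb R}[v]$ implies $c_x\geq d$. The two inequalities cannot hold together, as they would give $n\geq c_x+c_v-1\geq n+2$.

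We can therefore assume that $Q\subset{\mathbb R}[x]$. Then $c\geq d\geq n-K$, so $K=n-c=r_{\max}$. A polynomial $a$ as in (b) belongs to $Z(z)\subset Q$. It is a polynomial in $x$ of degree less than $c$ with $2K=2(n-c)\geq c$ zeros, counted with multiplicity. Hence $a=0$.

In summary, a closure~(\ref{eq:particles}) with $K=r_{\max}$ exists whenever $3c\leq 2n$. Together with Sec.~\ref{sec:dof}, this proves (ii) and (iii).

\subsection{Matched beams}
\label{sec:matched}

Suppose that an exact closure reproduces a matched beam at a state $\mu$. The invariance of the beam gives $\omega(h,b)=0$ for all $b\in V$. By Eq.~(\ref{eq:ker}), the same holds for all $b\in\g$.

We write $h=\zeta\bar\zeta$, where $\zeta$ is a complex affine function vanishing at $z_0$. The bracket $\kappa=[\zeta,\bar\zeta]$ is a non-zero constant, and $[h,\zeta^i\bar\zeta^j]=\kappa(j-i)\zeta^i\bar\zeta^j$. Hence $\varphi(\zeta^i\bar\zeta^j)=0$ for $i\neq j$. We set $\nu_j=\varphi(h^j)$, so that $\nu_0>0$. Equation~(\ref{eq:chi}) with $\xi=\zeta$ and $b=\zeta^j\bar\zeta^{j+\deg\chi}$ shows that $\nu_{j+\deg\chi}=0$ for all $j\geq 0$. Let $k$ be the largest index with $\nu_k\neq 0$, and let $M$ be the largest degree in $V$. We claim that
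\begin{equation}
\label{eq:order}
2k+1\leq M.
\end{equation}

Suppose that this fails, and take $a=\zeta h^k$. Let $\gamma_j$ be the coefficient of $\zeta h^j$ in the expansion of $a-a'$ in powers of $\zeta$ and $\bar\zeta$. We have $\gamma_k=1$ because $\deg a'\leq M$. Let $j\leq k$ be the smallest index with $\gamma_j\neq 0$. Only the monomials $\zeta h^i$ pair non-trivially with $\bar\zeta h^l$, and
$$
\omega(\zeta h^i,\bar\zeta h^l)=\kappa\,(i+l+1)\,\nu_{i+l}.
$$
Thus $\omega(a-a',\bar\zeta h^{k-j})=\kappa\gamma_j(k+1)\nu_k\neq 0$, in contradiction with Eq.~(\ref{eq:ker}).

By Eq.~(\ref{eq:order}), $\varphi$ vanishes on all the homogeneous polynomials in $(x-x_0,v-v_0)$ of degree at least $M$. However, $\widehat V$ contains a monomial of degree at least $M$ whose two exponents are even. Indeed, take $x^iv^j\in V$ with $i+j=M$. If $i$ and $j$ are even, there is nothing to do. Otherwise we take its bracket with $x^2v$ if only $i$ is odd, with $xv^2$ if only $j$ is odd, and with $x^4$ if both are odd. The coefficients $i-2j$, $2i-j$ and $-4j$ are non-zero in the respective cases. The translate of this monomial centered at $z_0$ also belongs to $\widehat V$, and its integral against the matched beam is strictly positive. This contradiction proves (iv).

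In particular, the closures obtained by discarding the higher cumulants or the higher Hermite coefficients are not Hamiltonian, since they reproduce a Gaussian.

\subsection{Hamiltonian closures for $(\{P_{i,j}\}_{i+j\leq N},P_{N+1,0},\ldots,P_{M,0})$}

We first consider the complete set $V=\g_N$ with $N\geq 4$, for which $n=(N+1)(N+2)/2$ and $c=N+1$. Hamiltonian closures exist for every $N$, and
$$
r_{\max}=\left\lfloor\frac{N(N+3)}{4}\right\rfloor .
$$
At order four, this gives six microscopic degrees of freedom.

Fewer particles can also be used. According to the Alexander--Hirschowitz theorem~\cite{alex95}, the values and gradients at $K$ generic points of the plane impose $\min(3K,n)$ independent conditions on $\g_N$, except for $(N,K)=(2,2)$ and $(4,5)$. Property (a) passes to subsets of the points. Therefore every $K$ with $n/3\leq K\leq r_{\max}$ and $(N,K)\neq(4,5)$ gives a Hamiltonian closure with $K$ degrees of freedom.

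When $N$ is even, the argument of Sec.~\ref{sec:matched} involves only retained moments, because $[h,V]\subset V$ and $(x-x_0)^N\in V$. The domain of a Hamiltonian closure then cannot contain the retained moments of a matched beam, whatever values the closure takes there. In particular, no smooth Hamiltonian closure of even order $N\geq 4$ is defined at all the realizable states.

We now add the position moments up to an order $M>N$, as is needed to describe a nonlinear potential. Then $c=M+1$ and $n-c=N(N+1)/2$, so a Hamiltonian closure exists if and only if
$$
M<N(N+1).
$$
For $N=4$, the last admissible order is $M=19$. Every such closure has at least $(M+1)/2$ degrees of freedom at generic states. This differs from the families of Ref.~\cite{chan16}, where additional position moments only produce additional Casimir invariants.

\subsection{Hamiltonian closures for $(P_{1,0},P_{0,1},\{W_{i,j}\}_{2\leq i+j\leq 3})$}
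\label{sec:three}

The complete set $V=\g_3$ shows that order four cannot be replaced by order three in Theorem~\ref{th:main}. We work at unit mass with the central moments $W_{i,j}$, with $W_{1,0}=W_{0,1}=0$. They commute with the canonical pair $(P_{1,0},P_{0,1})$ and satisfy~\cite{chan16}
\begin{equation}
\label{eq:W}
\{W_{i,j},W_{k,l}\}=(il-jk)W_{i+k-1,j+l-1}+jk\,W_{i,j-1}W_{k-1,l}-il\,W_{i-1,j}W_{k,l-1}.
\end{equation}
We write $(q_0,q_1,q_2)=(W_{2,0},W_{1,1},W_{0,2})$ and $p_j=W_{3-j,j}$. We take the fourth-order moments equal to $\lambda$ times their Gaussian values:
\begin{equation}
\label{eq:lambda}
(W_{4,0},W_{3,1},W_{2,2},W_{1,3},W_{0,4})=\lambda\,(3q_0^2,\ 3q_0q_1,\ q_0q_2+2q_1^2,\ 3q_1q_2,\ 3q_2^2).
\end{equation}

The variables $q_j$ generate the linear action of $\mathfrak{sl}_2$ on the central moments, and the closure~(\ref{eq:lambda}) is equivariant under this action. The Jacobi identity therefore holds as soon as one of its arguments is some $q_j$. The remaining Jacobi expressions define an equivariant linear map on $\Lambda^3S_3\simeq S_3$. This module is irreducible, so it is enough to examine the triple $(p_0,p_1,p_2)$. Equation~(\ref{eq:W}) gives
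$$
\{p_0,p_1\}=(9\lambda-3)q_0^2,\qquad \{p_0,p_2\}=(18\lambda-6)q_0q_1,\qquad \{p_1,p_2\}=(3\lambda+1)q_0q_2+(6\lambda-4)q_1^2,
$$
together with
$$
\{q_0,p_j\}=2j\,p_{j-1},\qquad \{q_1,p_j\}=(2j-3)p_j,\qquad \{q_2,p_j\}=-2(3-j)p_{j+1}.
$$
It follows that
$$
\{\{p_0,p_1\},p_2\}+\{\{p_1,p_2\},p_0\}+\{\{p_2,p_0\},p_1\}=36\,(2\lambda-1)(q_0p_1-q_1p_0).
$$
The closure~(\ref{eq:lambda}) is thus Hamiltonian if and only if $\lambda=1/2$. It is polynomial, hence free of singularities.

For $\lambda=1/2$, we consider the state $q_0=q_2=1$, $q_1=0$, $p_j=0$, with the centroid at the origin. There the brackets between the $q$s have rank two, and the $q$s commute with the $p$s. The brackets between the $p$s are
$$
\{p_0,p_1\}=\{p_2,p_3\}=\frac32,\qquad \{p_0,p_3\}=-\frac92,\qquad \{p_1,p_2\}=\frac52,\qquad \{p_0,p_2\}=\{p_1,p_3\}=0,
$$
with Pfaffian $-9$. The model therefore has three microscopic degrees of freedom.

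At this state, the closure reproduces the uniform distribution on the circle of radius $\sqrt2$, which is a matched beam. If the closure were exact, Eq.~(\ref{eq:order}), whose proof uses only exactness, would give $W_{4,0}=0$ instead of $3/2$. Both (i) and (iv) therefore fail at order three.

{\em Remark}: A bracket of this shape, with $\mathfrak{sl}_2$ acting on binary cubics whose mutual brackets are quadratic, also occurs transversally to the minimal nilpotent orbit of $G_2$; see Ref.~\cite{prem07} for minimal orbits in general.

\subsection{Hamiltonian closures in higher dimensions}

The definitions of Sec.~\ref{sec:def} apply to polynomials in $({\bf x},{\bf v})\in{\mathbb R}^{2D}$, with $\mathfrak{sl}_2$ replaced by $\mathfrak{sp}_{2D}$.

\begin{theorem}
Let $D\geq 2$ and $V=\g_N$ with $N\geq 4$. A closure is Hamiltonian if and only if it is exact, and Eq.~(\ref{eq:support}) then holds with $z_\alpha\in{\mathbb C}^{2D}$. No Hamiltonian closure reproduces the Maxwellian $\exp[-(|{\bf x}|^2+|{\bf v}|^2)/2]$.
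\end{theorem}

Steps 2 and 3 of Sec.~\ref{sec:jacobi} and the arguments of Sec.~\ref{sec:support} do not depend on $D$. The equality $\Phi_a=P_a$ on $\widehat V$ follows from $[S_3,S_p]=S_{p+1}$. Only Step 1 needs a new argument.

For linear forms $\xi$ and $\eta$, we set $\beta(\xi,\eta)=B(\xi^3\otimes\eta^m)$. This is a polynomial of bidegree $(3,m)$ with values in a finite-dimensional space. Suppose that $\xi$ and $\eta$ are independent and $[\xi,\eta]=0$. We choose a linear form $\theta$ with $[\eta,\theta]=1$ and $[\xi,\theta]=0$. Then $(m-1)\eta^m=[\eta^{m-1},\eta^2\theta]$, and $\xi^3$ commutes with both arguments of this bracket. The Jacobi identity and $({\rm H}_m)$ give $\beta(\xi,\eta)=0$. By continuity, $\beta$ vanishes on the whole quadric $[\xi,\eta]=0$. This quadric is non-degenerate and indefinite, so
$$
\beta(\xi,\eta)=3m\,[\xi,\eta]\,\gamma(\xi,\eta)
$$
for a polynomial $\gamma$ of bidegree $(2,m-1)$. We define $\Phi$ on $S_{m+1}$ as the unique linear map such that $\Phi_{\eta^{m+1}}=\gamma(\eta,\eta)$ for all $\eta$.

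Now let $\Pi$ be a plane of linear forms on which the bracket is non-degenerate. The polynomials in the elements of $\Pi$ form a copy of the algebra for $D=1$. Step 1 for this copy gives a linear map $\Phi^\Pi$ with $\gamma(\xi,\eta)=\Phi^\Pi_{\xi^2\eta^{m-1}}$ for $\xi,\eta\in\Pi$. Setting $\xi=\eta$ shows that $\Phi^\Pi$ is the restriction of $\Phi$. Hence $B(\xi^3\otimes\eta^m)=\Phi_{[\xi^3,\eta^m]}$ whenever $[\xi,\eta]\neq 0$. These tensors span $S_3\otimes S_m$, which completes Step 1.

For the last statement, we set $\zeta_j=x_j+{\rm i}v_j$ and $h=\sum_j|\zeta_j|^2$, and suppose that the Maxwellian is reproduced. The group $U(D)$ is generated by quadratic Hamiltonians. As in Sec.~\ref{sec:matched}, $\varphi$ is invariant under this group, and Eq.~(\ref{eq:chi}) gives $\varphi(|\zeta_1|^{2j})=0$ for large $j$. Averaging over $U(D)$ shows that $\nu_j=\varphi(h^j)$ also vanishes for large $j$. Let $k$ be the largest index with $\nu_k\neq 0$, and take $a=\zeta_1h^k$.

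Both $V$ and $\Ker\omega$ are stable under $U(D)$. We can therefore project Eq.~(\ref{eq:ker}) onto the polynomials which transform like $\zeta_1$, namely the combinations of the $\zeta_1h^j$. With $\kappa=[\zeta_1,\bar\zeta_1]$, we have
$$
\omega(\zeta_1h^j,\bar\zeta_1h^l)=\kappa\,\varphi\big(h^{j+l}+(j+l)|\zeta_1|^2h^{j+l-1}\big)=\kappa\left(1+\frac{j+l}{D}\right)\nu_{j+l}.
$$
The argument leading to Eq.~(\ref{eq:order}) then gives $2k+1\leq N$. Thus $\varphi$ vanishes on $h^{\lceil N/2\rceil}$, which belongs to $\widehat V=\g_{2N-2}$ and has a positive Maxwellian average. This is a contradiction.

\section*{Conclusion}

Once the moments of order four are retained, the Jacobi identity determines all the higher moments and makes them evolve according to the full Vlasov hierarchy. A Hamiltonian closure is then a family of finitely many particles, possibly complex and carrying multipoles, described in moment coordinates. In one dimension, such closures exist exactly when $3c\leq 2n$, and they reach $\min(\lfloor(n-1)/2\rfloor,n-c)$ degrees of freedom. The number of microscopic degrees of freedom can thus be made arbitrarily large, but the closure can never agree with a Maxwellian. A Hamiltonian moment model which reproduces a Maxwellian beam must therefore omit some moment of order at most four, use additional variables, or modify the bracket between the retained moments.

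Several questions are not settled here. We have not classified the closures for the staircases which miss a moment of order at most four, of which Sec.~\ref{sec:three} and Ref.~\cite{chan16} give examples. We have not determined which of the families with multipoles or complex points have moments on ${\cal V}\cup{\cal C}$ realizable by a non-negative distribution. Finally, the existence criterion is proved only in one dimension.

\end{document}
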